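\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Hamilton cycles in Hurwitz graphs and in finite quotients of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the shortest reflection factorizations of a Coxeter element in an irreducible finite Coxeter group of rank at least two can be listed cyclically so that consecutive factorizations differ by one Hurwitz move. Among all nontrivial Weyl groups, irreducible or not, the only exceptions are $A_1$, $A_1\times A_1$ and $A_1\times A_2$. This gives a Gray code by mutations for the complete exceptional sequences of a Dynkin algebra. The same method proves the Lov\'asz conjecture for every finite quotient of a braid group on at least five strands, with its standard generators.
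\end{abstract}

\maketitle

\section*{Introduction}

Our subject is the problem of running through a finite orbit of the braid group, one generator at a time, without repetition. The main example is the set of complete exceptional sequences of a Dynkin algebra, which we treat in the language of reflection groups.

Let $W$ be a finite Coxeter group of rank $n\ge1$. Let $c$ be a \emph{Coxeter element}, i.e., the product of the simple reflections in some order. A \emph{factorization} of $c$ is a sequence of reflections $(t_1,\dots,t_n)$ with product $c$. The braid group on $n$ strands has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
\begin{equation}\label{eq: braid}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).
\end{equation}
It acts on factorizations, on the right, by the \emph{Hurwitz moves}
\[
(\dots,t_i,t_{i+1},\dots)\sigma_i=(\dots,t_it_{i+1}t_i,\,t_i,\dots).
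\]
The \emph{Hurwitz graph} $\cH(c)$ has the factorizations as vertices, with $x$ joined to each $x\sigma_i$. Since Coxeter elements are conjugate, it depends only on $W$. In type $A_n$ its vertices are the $(n+1)^{n-1}$ minimal factorizations of a long cycle into transpositions. Figure \ref{fig: A3} shows the case $n=3$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.95,every node/.style={inner sep=1.5pt}]
\foreach \i in {0,...,7}{
\node (v\i) at ({45*\i}:2.7) {$v_{\i}$};
\node (z\i) at ({45*\i+22.5}:1.45) {$z_{\i}$};}
\foreach \i/\j in {1/2,3/4,5/6,7/0}
\draw[thick] (v\i)--(v\j)--(z\i)--(v\i);
\foreach \i/\j in {0/1,2/3,4/5,6/7}
\draw[dashed] (v\i)--(v\j)--(z\i)--(v\i);
\draw[thick] (z0)--(z4) (z2)--(z6);
\draw[dashed] (z1)--(z5) (z3)--(z7);
\end{tikzpicture}
\caption{The Hurwitz graph of type $A_3$. Dashed edges come from $\sigma_1$ and solid edges from $\sigma_2$.}
\label{fig: A3}
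\end{center}
\end{figure}

By a theorem of Deligne and Bessis \cite{Bessis}, the Hurwitz graph is connected. For exceptional sequences this is due to Crawley-Boevey \cite{CB} and Ringel \cite{Ringel}. Adin and Roichman \cite{AR} found its radius in type $A$, and Heller and Schwer \cite{HS} studied the radius in other types. For the Cayley graph of $W$ itself, Conway, Sloane and Wilks \cite{CSW} constructed a Hamilton cycle. To our knowledge, the existence of a Hamilton cycle in the Hurwitz graph has been open, even in type $A$. The argument of \cite{CSW} uses translations, and these are not available here: Figure \ref{fig: A3} shows that $\cH(c)$ need not even be regular. We prove the following.

\begin{mainthm}\label{thm A}
Let $W$ be a finite Coxeter group which is irreducible or crystallographic. Then its Hurwitz graph has a Hamilton cycle if and only if $W$ is not of type $A_1$, $A_1\times A_1$ or $A_1\times A_2$.
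\end{mainthm}

For a hereditary algebra of finite representation type, complete exceptional sequences are in bijection with factorizations of a Coxeter element in the Weyl group, and mutations correspond to Hurwitz moves \cite{IS}, \cite{HK}. So Theorem \ref{thm A} has the following consequence.

\begin{maincor}\label{cor B}
Let $\Lambda$ be a connected finite dimensional hereditary algebra of finite representation type with at least two simple modules. Its complete exceptional sequences can be arranged in a cycle, each occurring once, so that each is a left or right mutation of the one before.
\end{maincor}

The proof of Theorem \ref{thm A} in large rank uses little beyond the relations \eqref{eq: braid}. This leads to a result about Cayley graphs. The Lov\'asz conjecture, in its usual form for groups, says that every finite connected Cayley graph with at least three vertices has a Hamilton cycle. See \cite{Mutze} for a survey. The cases closest to ours are the finite Coxeter groups \cite{CSW} and the imprimitive complex reflection groups, treated by Kriloff and Lay \cite{KL}.

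\begin{mainthm}\label{thm C}
Let $n\ge5$. Let $G$ be a finite group of order at least $3$, generated by elements $g_1,\dots,g_{n-1}$ which satisfy the braid relations \eqref{eq: braid}. Then the undirected Cayley graph of $G$ with respect to these generators has a Hamilton cycle.
\end{mainthm}

In both proofs we cover the graph by disjoint cycles and then merge these across squares formed by commuting generators. This technique is standard \cite{CSW}, \cite{KL}, \cite{Mutze}. The difficulty is to find enough squares with no edge in common. On five strands, we start from the orbits of the abelian group $\gen{\sigma_1,\sigma_4}$. The squares are then selected by matchings in the orbits of $\gen{\sigma_1,\sigma_2}$ and $\gen{\sigma_3,\sigma_4}$, and Lemma \ref{lem: linking} deduces the existence of these matchings from the braid relation.

We do not treat reducible noncrystallographic groups of rank at least four in Theorem \ref{thm A}, nor three or four strands in Theorem \ref{thm C}.

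\section{Graphs of braid group actions}\label{sec: graphs}

In this section we fix the terminology and prove one lemma for each of the two relations in \eqref{eq: braid}.

Let the braid group act on the right on a finite set $X$, and suppose that no $\sigma_i$ has a fixed point. An \emph{$i$-edge} is a pair $\{x,x\sigma_i\}$ with the label $i$. An \emph{$i$-orbit} is an orbit of $\gen{\sigma_i}$. An $i$-orbit of size $m\ge3$ is called \emph{long}; its $i$-edges form an $m$-cycle. An $i$-orbit of size $2$ has only one $i$-edge and is called an \emph{$i$-rung}.

\subsection{Circuits and bridges}

A \emph{circuit} is either a cycle or a single edge traversed twice. In the second case, deleting the edge means deleting one of its two copies. Thus deleting an edge from a circuit always leaves a path through all of its vertices.

A \emph{bridge} is a pair of $j$-edges $e$, $e\sigma_i$ with $|i-j|\ge2$. Suppose that they lie on disjoint circuits. To \emph{splice} these circuits, we delete $e$ and $e\sigma_i$ and insert the two $i$-edges $\{x,x\sigma_i\}$ with $x\in e$. The result is a single cycle through the vertices of both circuits.

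\begin{lem}\label{lem: splice}
Suppose that $X$ is partitioned into circuits. Suppose we are given bridges between these circuits which connect all of them, and that no edge belongs to two of the bridges. Then there is a circuit through all of $X$, and it contains every edge of the original circuits which is in none of the bridges.
\end{lem}

\begin{proof}
Take bridges forming a spanning tree on the set of circuits and splice along them one at a time.
\end{proof}

\subsection{Two commuting generators}

Let $A$ be a finite abelian group generated by $g$ and $h$. We call the cosets of $\gen g$ \emph{rows} and the cosets of $\gen h$ \emph{columns}. A Hamilton cycle in the Cayley graph of $A$ is \emph{full} if it has a $g$-edge in every row and an $h$-edge in every column. If there is a full cycle, then by translation every edge lies on one.

\begin{lem}\label{lem: torus}
There is a full cycle in each of the following cases.

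\emph{(a)} Both $g$ and $h$ have order at least $3$, and neither generates $A$.

\emph{(b)} $A=\gen g\oplus\gen h$, one generator has order $2$, and the other has even order.
\end{lem}

\begin{proof}
(a) Let there be $k$ rows and $l$ columns. By symmetry we may assume $k\ge l\ge2$. The rows are $jh+\gen g$ for $0\le j<k$, and each is a cycle. For $0\le j\le k-2$, splice the $j$th row to the next one, using the edge $\{jg+jh,\,(j+1)g+jh\}$ and its translate by $h$. These edges are all different. Each row loses at most two edges, so it keeps at least one. The new $h$-edges lie in the columns $jg+\gen h$ for $0\le j<k$, and these include all the columns.

(b) The graph is a prism over a cycle of even length, or a square. Take the cycle whose edges alternate between the two labels and which passes once around the prism.
\end{proof}

\subsection{Two braiding generators}

Let $a,b$ be permutations of a finite set $Y$, acting on the right. A set of pairwise disjoint $a$-edges is a \emph{linking matching} if, together with all the $b$-edges, it forms a connected graph on $Y$.

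\begin{lem}\label{lem: linking}
Suppose that $aba=bab$, that $a,b$ have no fixed points, and that $\gen{a,b}$ is transitive on $Y$. Then, for every $z\in Y$, there is a linking matching which leaves $z$ unmatched.
\end{lem}

\begin{proof}
We build up a union $S$ of $b$-orbits, each with one distinguished point called its \emph{entry}. At the start, $S$ is the orbit of $z$ and its entry is $z$. Call $x\in S$ \emph{eligible} if it is not an entry and $xa\notin S$. As long as there is an eligible point, we choose one, say $x$. We add $\{x,xa\}$ to the matching and add the $b$-orbit of $xa$ to $S$, with entry $xa$. The choice is subject to one rule:
\[
\text{if $y$ is the most recent entry and $yb^{-1}$ is eligible, then $x=yb^{-1}$.}
\]
A matched point is either an entry or is sent into $S$ by $a$. So it is not eligible, and the chosen edges are disjoint. They avoid $z$ and connect the $b$-orbits in $S$.

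When the process stops, let $F=\{y\in S: ya\notin S\}$. Every point of $F$ is an entry. If $F$ is empty then $S$ is invariant, so $S=Y$ and we are done. Otherwise, let $y$ be the earliest entry which lies in $F$.

Since $yb^{-1}\neq y$, the point $yb^{-1}$ is not an entry. So $yb^{-1}a\in S$, and $y'=yb^{-1}ab\in S$. The braid relation gives
\[
y'a=yb^{-1}aba=yab\notin S.
\]
Thus $y'\in F$. Also $y'\ne y$, since $a$ does not fix $yb^{-1}$. So the orbit of $y'$ was added later than that of $y$. This orbit contains $yb^{-1}a$. Hence $yb^{-1}$ was eligible just after $y$ became an entry. By the rule, the entry of the orbit of $y'$ is then $yb^{-1}a=y'b^{-1}\ne y'$. This contradicts $y'\in F$.
\end{proof}

\section{Theorem \ref{thm C}}\label{sec: Cayley}

We prove Theorem \ref{thm C} first, since it shows the method in its simplest form. Here $\sigma_i$ acts on $G$ as right multiplication by $g_i$, and all cosets are left cosets. Left multiplication preserves edges and their labels.

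By \eqref{eq: braid}, two consecutive generators which commute are equal. Suppose $g_4\in\gen{g_1}$. Then $g_4$ commutes with $g_3$, so $g_3=g_4$. Now $g_2$ commutes with $g_3$, so $g_2=g_3$. Continuing in both directions, we find that all the generators are equal. Then $G$ is cyclic and the theorem is clear. The case $g_1\in\gen{g_4}$ is similar. So we assume that
\begin{equation}\label{eq: nondegenerate}
g_4\notin\gen{g_1},\qquad g_1\notin\gen{g_4}.
\end{equation}
Since $g_3$ and $g_4$ are conjugate in $\gen{g_3,g_4}$, which centralizes $g_1$, we also have $g_3\notin\gen{g_1}$. Similarly $g_2\notin\gen{g_4}$.

Let $G_k=\gen{g_1,\dots,g_{k-1}}$. Theorem \ref{thm C} follows from the case $k=n$ of the next statement.

\begin{prop}
For $5\le k\le n$, the Cayley graph of $G_k$ has a Hamilton cycle which has, in each coset of $G_{k-1}$, at least two edges with labels at most $k-2$.
\end{prop}

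\begin{proof}
First take $k=5$. Call the cosets of $\gen{g_1}$, $\gen{g_4}$ and $\gen{g_1,g_4}$ \emph{rows}, \emph{columns} and \emph{tori}. The elements $g_1,g_4$ are conjugate, so they have the same order. By \eqref{eq: nondegenerate} and Lemma \ref{lem: torus}, every $1$-edge or $4$-edge lies on a full cycle of its torus.

The group $\gen{g_3,g_4}$ acts on the set of rows, and neither generator fixes a row. The orbits of $g_4$ on this set correspond to the tori. In each orbit of $\gen{g_3,g_4}$ we choose a linking matching by Lemma \ref{lem: linking}, with $a=g_3$ and $b=g_4$. In the same way we match columns, with $a=g_2$ and $b=g_1$. Call two tori \emph{neighbors} if they contain a matched pair of rows or of columns. The union of the tori in a connected component of this relation is invariant under all four generators. So we can order the tori in such a way that each, after the first, has an earlier neighbor.

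Start with any full cycle of the first torus, and add the other tori in order. Suppose that a row $R$ of an earlier torus is matched with the row $Rg_3^{\pm1}$ of the next torus. Since $R$ is in only one matched pair, the current cycle still has a $1$-edge $e$ in $R$. Choose a full cycle of the new torus through $eg_3^{\pm1}$ and splice. A matched pair of columns is used in the same way. This produces a Hamilton cycle.

Each coset of $G_4$ contains at least two rows, so the full cycles have at least two $1$-edges in it. A splice along rows replaces two $1$-edges by two $3$-edges in the same coset. A splice along columns deletes only $4$-edges. This proves the case $k=5$.

Now let $C$ be such a cycle for $G_k$, with $k<n$. We build a cycle in $G_{k+1}$ from translates of $C$, starting with $C$ itself. Suppose the current cycle covers a union $S\neq G_{k+1}$ of cosets of $G_k$. Since $g_k$ centralizes $G_{k-1}$, there is a coset $Y\subset S$ of $G_{k-1}$ so that $Yg_k$ lies in a coset of $G_k$ outside $S$. We have not made such a step from $Y$ before, since $Yg_k\not\subset S$. So $Y$ has lost at most one edge, namely when its own coset of $G_k$ was attached. Hence it still has an edge $e$ with label at most $k-2$. Some translate of $C$ contains $eg_k$, and we splice it in.

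Finally, let $r=[G_k:G_{k-1}]$. Each translate of $C$ has $r|G_{k-1}|\ge4r$ edges, all with labels at most $k-1$. It loses at most $r+1$ of them, so at least two remain.
\end{proof}

\section{Hurwitz graphs}\label{sec: Hurwitz}

\subsection{Factorizations}

We review the facts that we need from \cite{Bessis} and \cite{BDSW}. Write $u\le c$ if $u=t_1\cdots t_k$ for some factorization $(t_1,\dots,t_n)$ of $c$. Then $u$ is a Coxeter element of a parabolic subgroup of rank $k$. We refer to the rank and type of this subgroup as those of $u$. Every expression of $u$ as a product of $k$ reflections lies in this subgroup, and the graph $\cH(u)$ of these expressions is connected.

Hurwitz moves can carry any string of consecutive factors, unchanged, to either end of a factorization. In particular, its product is $\le c$. The $i$-orbit of $(t_1,\dots,t_n)$ has size equal to the order of $t_it_{i+1}$. This is at least $2$, and in a Weyl group it is $2$, $3$, $4$ or $6$.

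We also use the following theorem of Steinberg \cite{Steinberg}; see also \cite{BW}. Let $W$ be irreducible with Coxeter number $h$. Split the simple reflections into two sets, each consisting of commuting elements. Number them $s_1,\dots,s_n$, one set after the other, with indices modulo $n$. Let $c=s_1\cdots s_n$ and
\[
\rho_k=s_1\cdots s_{k-1}s_ks_{k-1}\cdots s_1.
\]
Then $\rho_1,\dots,\rho_N$, where $N=nh/2$, are all the reflections, each listed once. Directly from the definition we have
\begin{equation}\label{eq: Steinberg}
\rho_{k+n}=c\rho_kc^{-1},\qquad \rho_{k+n-1}\cdots\rho_{k+1}\rho_k=c.
\end{equation}
In types $B_n$, $D_4$, $F_4$, $H_3$ and $H_4$, the element $c^{h/2}$ is central. In these types it follows that $\rho_{k+N}=\rho_k$, and that conjugation by $c$ has $n$ orbits on the reflections, each of size $h/2$.

\begin{lem}\label{lem: path}
In any finite Coxeter group, the reflections can be listed as $r_1,\dots,r_N$, starting with any given reflection, so that $r_{k+1}r_k\le c$ for all $k<N$.
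\end{lem}

\begin{proof}
Let $W$ be irreducible. By \eqref{eq: Steinberg}, the list $\rho_1,\dots,\rho_N$ has the required property. After conjugating by a power of $c$, the given reflection is $\rho_j$ with $j\le n$. If $s_j$ is in the first commuting set then $\rho_j=s_j$, and we renumber that set to begin with $s_j$. Otherwise we conjugate by the product of the first set. This takes $\rho_j$ to $s_j$ and interchanges the two sets in $c$, so we are back in the first case.

For reducible $W$, concatenate the lists for the irreducible factors.
\end{proof}

\subsection{Rank three}

We need explicit descriptions of two kinds of graphs.

\begin{eg}[Type $A_3$]\label{eg: A3}
Let $c=(1234)$. A factorization is determined by the pair $(t_1,t_1t_2)$. The first entry determines its $2$-orbit and the second its $1$-orbit. The possible values of $t_1t_2$ are the four $3$-cycles $(123)$, $(234)$, $(134)$, $(124)$ and the two products $(12)(34)$, $(14)(23)$.

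This gives the graph in Figure \ref{fig: A3}, with vertices $v_i,z_i$ for $i$ modulo $8$. The triangle $\Delta_i=\{v_i,z_i,v_{i+1}\}$ is a $1$-orbit for even $i$ and a $2$-orbit for odd $i$. The edge $z_iz_{i+4}$ is a $2$-rung for even $i$ and a $1$-rung for odd $i$. The shift $i\mapsto i+2$ preserves edges and labels. So does the flip $v_i\mapsto v_{3-i}$, $z_i\mapsto z_{2-i}$.
\end{eg}

\begin{eg}[Type $A_1\times I_2(m)$, $m\ge2$]\label{eg: prism}
Let $a$ generate the factor $A_1$. Let $(r_i,r_{i-1})$, for $i$ modulo $m$, be the factorizations in $I_2(m)$. The vertices are
\[
x_i=(a,r_i,r_{i-1}),\qquad y_i=(r_i,a,r_{i-1}),\qquad w_i=(r_i,r_{i-1},a).
\]
The $1$-edges are $x_iy_i$ and $w_iw_{i+1}$. The $2$-edges are $x_ix_{i+1}$ and $y_iw_i$. We call the path $x_iy_iw_i$ the $i$th \emph{spoke}.
\end{eg}

\begin{prop}\label{prop: rank three}
Let $\cH$ be a Hurwitz graph of rank three.

\emph{(a)} In types $B_3$ and $H_3$ there is a Hamilton cycle containing every $2$-rung and all but one edge of every long $2$-orbit. Its $1$-edges are disjoint and join the $2$-orbits in a single cyclic order.

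\emph{(b)} In type $A_3$, either $2$-rung lies on a Hamilton cycle containing all but one edge of every long $2$-orbit.

\emph{(c)} In type $A_1\times I_2(m)$ with $m$ even, there is a Hamilton cycle containing every $2$-rung and, if $m\ge4$, at least two edges of the long $2$-orbit.

\emph{(d)} In type $A_1\times I_2(m)$ with $m$ odd, there is no Hamilton cycle. However, the vertices outside any given $2$-rung form a cycle which contains all the other $2$-rungs and at least two edges of the long $2$-orbit.
\end{prop}

\begin{proof}
(a) By \eqref{eq: Steinberg}, $p_k=(\rho_k,\rho_{k-1},\rho_{k-2})$ is a factorization for each $k$ modulo $N$. Every $2$-orbit contains exactly one $p_k$. We have
\[
p_k\sigma_1^{-1}=p_{k-1}\sigma_2,
\]
since both sides begin with $\rho_{k-1}$ and end with $\rho_{k-2}$. So we go from $p_k$ to $p_{k-1}\sigma_2$ along a $1$-edge, and then apply $\sigma_2$ repeatedly until we reach $p_{k-1}$. Doing this for all $k$ gives the cycle.

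(b) Take the cycle
\[
z_1,\ v_1,\ v_2,\ z_2,\ v_3,\ z_3,\ v_4,\ z_4,\ z_0,\ v_0,\ z_7,\ v_7,\ z_6,\ v_6,\ v_5,\ z_5
\]
or its shift.

(c) Take all the spokes, the edges $x_{2i}x_{2i+1}$ and the edges $w_{2i+1}w_{2i+2}$.

(d) Each $y_i$ has degree $2$, so a Hamilton cycle would contain all the spokes. Its edges among the $x_i$ would then form a perfect matching of an odd number of vertices, which is impossible. For the rung $y_0w_0$, take the spokes $1,\dots,m-1$ and the path $x_{m-1}x_0x_1$. For $1\le i\le m-2$, add $w_iw_{i+1}$ if $i$ is odd and $x_ix_{i+1}$ if $i$ is even.
\end{proof}

A triangular prism has no full cycle. For this reason we need a refinement of Lemma \ref{lem: linking}.

\begin{lem}\label{lem: refined}
Let $z$ be a vertex in the Hurwitz graph of a Weyl group of rank three. There is a linking matching for $(a,b)=(\sigma_1,\sigma_2)$ which leaves $z$ unmatched and leaves an unmatched vertex in every $2$-orbit of size $3$. These vertices can be taken different from $z$, unless the type is $A_1\times A_2$ and $z$ is in the long $2$-orbit. The same holds with the labels $1$ and $2$ interchanged.
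\end{lem}

\begin{proof}
In type $A_1\times I_2(m)$ with $m$ even, no orbit has size $3$, and Lemma \ref{lem: linking} applies.

In type $B_3$, take the $1$-edges of the cycle in Proposition \ref{prop: rank three}(a). Two of them meet the $2$-orbit of $z$. Delete one of these, choosing the one which contains $z$ if there is one.

In type $A_3$, we may assume by symmetry that $z$ is $v_1$, $z_1$ or $z_2$. The matching
\[
v_2v_3,\quad z_3z_7,\quad v_0z_0,\quad z_4v_5,\quad v_6z_6
\]
links the $2$-orbits $\Delta_1,\Delta_3,\Delta_7,\{z_0,z_4\},\Delta_5,\{z_2,z_6\}$ in this order. It leaves $v_1,z_1,v_4,v_7,z_5,z_2$ unmatched.

In type $A_1\times A_2$, we may assume that $z$ is $x_0$, $y_0$ or $w_1$. Take $x_1y_1$, $x_2y_2$ and $w_2w_0$.

Finally, reversing factorizations gives an isomorphism $\cH(c)\cong\cH(c^{-1})$ which interchanges the labels.
\end{proof}

\section{Rank four}\label{sec: rank four}

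In this section we prove the following case of Theorem \ref{thm A}.

\begin{prop}\label{prop: rank four}
If $W$ has rank four and is irreducible or crystallographic, then $\cH(c)$ has a Hamilton cycle.
\end{prop}

Here the \emph{block} of a reflection $t$ is the set of factorizations beginning with $t$. It is a copy of $\cH(tc)$ with labels raised by one. We cover each block as in Proposition \ref{prop: rank three}, and call the cycle given there its \emph{main cycle}. A block of type $A_1\times I_2(m)$ with $m$ odd also has a \emph{leftover} $3$-rung, which we are free to choose and which we regard as a circuit. In a block of type $A_3$ we are free to choose one $3$-rung to lie on the main cycle.

We will list bridges satisfying Lemma \ref{lem: splice}. Call a $3$-orbit a \emph{site}. The generator $\sigma_1$ permutes the sites and preserves $t_1t_2$. Two sites related by $\sigma_1^{\pm1}$ are \emph{adjacent}. We identify their edges by means of the last two factors.

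\begin{lem}\label{lem: sites}
\emph{(a)} Suppose two long sites are adjacent, and the main cycle omits only one edge from one of them. Then they contain a bridge between the main cycles.

\emph{(b)} Suppose three long sites are pairwise adjacent, and the main cycles omit only one edge from each of two of them. Then they contain two bridges, with no edge in common, which connect the three main cycles.
\end{lem}

\begin{proof}
Every long site has at least two edges on its main cycle, which gives (a). For (b), let $E_1,E_2,E_3$ be the sets of edges used, where $E_1$ and $E_2$ each omit one edge. We need distinct edges $e\in E_1\cap E_2$ and $f\in E_3\cap(E_1\cup E_2)$. If $E_1\ne E_2$ then their union contains every edge, and we choose $e$ first. If $E_1=E_2$ we choose $f$ first.
\end{proof}

\subsection{Types $A_4$, $B_4$, $F_4$ and $H_4$}

Number the simple reflections along the diagram so that the orders $(m_{12},m_{23},m_{34})$ of $s_1s_2$, $s_2s_3$, $s_3s_4$ are
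\[
(3,3,3),\quad (3,3,4),\quad (3,4,3),\quad (3,3,5),
\]
respectively. Let $O_i$ be the set of conjugates of $s_i$ whose block has the type obtained by deleting vertex $i$ from the diagram. Each $O_i$ is nonempty and invariant under conjugation by $c$. In types $B_4$, $F_4$ and $H_4$ these four sets are disjoint. So they are the four orbits of size $h/2$. In type $A_4$ there are two orbits of size $5$, namely $O_1=O_4$ and $O_2=O_3$.

For an ordering $ijkl$ of $1234$, conjugate $(s_i,s_j,s_k,s_l)$ to a factorization $x$ of $c$. Then $x$ lies in a block from $O_i$ and $x\sigma_1$ in a block from $O_j$. Their sites are adjacent, and their size is the order of $s_ks_l$. Conjugating by the powers of $c$, we get one such pair of sites for each element of $O_i$, and equally for each element of $O_j$. We use the following orderings.

\begin{enumerate}
\item $1234$. Here the $1$-orbit of $x$ meets three pairwise adjacent long sites. Since $s_1s_2s_3s_4$ conjugates $s_1$ to $s_2$, they lie in the blocks of some $t\in O_1$, of $ctc^{-1}$, and of an element of $O_2$. By Lemma \ref{lem: sites}(b), we get bridges which connect all the main cycles from $O_1\cup O_2$.
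\item $2413$, if $m_{34}$ is odd. The sites are rungs. We take the one in the block from $O_2$ to be the leftover. We put the one in the block from $O_4$ on the main cycle.
\item $1423$. By Lemma \ref{lem: sites}(a), each main cycle from $O_4$ is bridged to one from $O_1$.
\item $3412$. Likewise, each main cycle from $O_3$ is bridged to one from $O_4$.
\item $3214$. The sites are rungs. We take the one in the block from $O_3$ to be the leftover. The one in the block from $O_2$ is not the rung in (2), since its first two factors do not commute. So it lies on the main cycle.
\end{enumerate}

In type $A_4$ we use only (1) and (2). In the other types we use all five. Sites from different items are distinguished by the orbit of their block, by whether they are long, and by whether $t_1$ and $t_2$ commute. The triples in (1) are disjoint, because each is an orbit of $\sigma_1$ on sites and meets exactly one block from $O_2$. So no edge is used twice. All the circuits are connected, and Lemma \ref{lem: splice} applies.

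\subsection{Type $D_4$}

Let $s_2$ be the central generator and $c=s_1s_3s_4s_2$. Let $r$ be the reflection with $c=rs_1s_3s_4$. Then $s_1,s_3,s_4,r$ represent the four orbits of conjugation by $c$, each of size $3$. The first three have blocks of type $A_3$. The block of $r$ is a hexagon, so its main cycle contains all its rungs.

By Lemma \ref{lem: sites}(a), the sites of $(s_1,s_3,s_4,s_2)$ and $(s_3,s_4,s_1,s_2)$ give bridges from the block of $s_1$ to that of $s_3$, and from the block of $s_3$ to that of $s_4$.

The reflection $r$ has root $\theta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$, and $c\alpha_3=\theta-\alpha_3$. So $rs_3r=cs_3c^{-1}$. Therefore the rung of $(r,s_1,s_3,s_4)$ is adjacent to a rung in the block of $s_1$, and the rung of $(r,s_3,s_1,s_4)$ is adjacent to a rung in the block of $cs_3c^{-1}$.

Take these four pairs of sites and their conjugates by the powers of $c$. No site occurs twice. Each block of type $A_3$ is asked for at most one rung, which we put on its main cycle. The resulting bridges connect all twelve blocks.

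\subsection{Reducible Weyl groups}

Suppose first that $W=A_1\times W'$, with $W'$ of type $A_3$ or $B_3$. Write $c=ac'$. For a reflection $t\in W'$, let $m_t$ be the size of the $2$-orbit in $\cH(c')$ with first factor $t$. The block of $t$ has type $A_1\times I_2(m_t)$. If $m_t\ge3$, Lemma \ref{lem: sites}(a) bridges its main cycle to that of $a$, using the sites which begin with $(t,a)$ and $(a,t)$.

The sites with $t_1,t_2\in W'$ are rungs. They correspond to the vertices of $\cH(c')$, and adjacent sites correspond to $1$-edges. Choose disjoint $1$-edges in $\cH(c')$, one directed out of each $2$-orbit. In type $B_3$, take those of Proposition \ref{prop: rank three}(a), directed along the cycle. In type $A_3$, take
\[
z_1\to z_5,\quad z_3\to z_7,\quad v_5\to z_4,\quad v_7\to z_6,\quad z_0\to v_1,\quad z_2\to v_3.
\]
If $m_t=3$, take the leftover in the block of $t$ at the tail of its edge. Each chosen edge now gives a bridge whose head lies on a main cycle. Starting from any $2$-orbit and following the arrows, we reach a long one. So all the circuits are connected.

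The remaining groups are $I_2(p)\times I_2(q)$ with $p,q\in\{2,3,4,6\}$. Let $r_1,\dots,r_p$ and $r_1',\dots,r_q'$ be the reflections in the two factors. For each $(i,j)$, the sites beginning with $(r_i,r_j')$ and $(r_j',r_i)$ are adjacent rungs. We use all $pq$ of these bridges. If $p$ and $q$ are even, there are no leftovers and we are done.

Otherwise, let $p=3$, and read the first index modulo $3$. Put the leftover of the block of $r_j'$ at $(j,j)$. If $q$ is even, the other pairs $(i,j)$ connect all the main cycles. If $q=3$, put the leftover of the block of $r_i$ at $(i,i+1)$, with both indices modulo $3$. The pairs $(i,i+2)$ then bridge the main cycle of each $r'_j$ to that of some $r_i$. The main cycles of $r_1,r_2,r_3$ are connected by applying Lemma \ref{lem: sites}(b) to their long sites. In both cases every leftover is bridged to a main cycle. This completes the proof of Proposition \ref{prop: rank four}.\qed

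\section{Theorem \ref{thm A}}\label{sec: Theorem A}

An irreducible finite Coxeter group of rank at least five is a Weyl group. So it remains to treat Weyl groups of rank $n\ge5$, which we allow to be reducible. As in Section \ref{sec: Cayley}, we call $1$-orbits \emph{rows}, $4$-orbits \emph{columns} and orbits of $\gen{\sigma_1,\sigma_4}$ \emph{tori}. In place of translations, we show that one edge of the cycle can be prescribed.

\begin{defn}
A row, or a $1$-edge in it, is \emph{bad} if its factorizations satisfy all three of the following conditions: $t_1$ commutes with $t_2$, the product $t_4t_5$ has order $3$, and $t_3$ commutes with both $t_4$ and $t_5$. Otherwise it is \emph{good}. The \emph{head} of a row, or of a $1$-edge in it, is the product $t_1t_2$.
\end{defn}

\subsection{Rank five}

Let $n=5$. A torus is the Cartesian product of a row and a column. We say that it has \emph{shape} $(p,q)$ if its rows have size $p$ and its columns have size $q$. A \emph{piece} is an orbit of $\gen{\sigma_1,\sigma_2,\sigma_4}$. It is determined by $v=t_4t_5$, and it is the product $\cH(cv^{-1})\times\cH(v)$.

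\begin{lem}\label{lem: piece}
Let $P$ be a piece. In each torus of shape $(2,3)$ in $P$, declare one row to be \emph{omitted}. Let $e$ be a $1$-edge of $P$ which is not in an omitted row. Then $P$ has a Hamilton cycle through $e$ with a $1$-edge in every row which is not omitted.
\end{lem}

\begin{proof}
The columns of $P$ correspond to the vertices of $\cH(cv^{-1})$, and the tori to its $1$-orbits. All columns have the same size $q$. Let $z$ be a column meeting $e$. Lemma \ref{lem: refined} gives a matching of columns by $\sigma_2$ which connects the tori. It leaves $z$ unmatched, and it leaves an unmatched column in each torus with three columns. All our splices will be made along $4$-edges in matched columns, so no $1$-edge will be deleted.

\emph{Case $q=4$ or $6$.} Every torus has a full cycle by Lemma \ref{lem: torus}. Start with one through $e$. Add the other tori one at a time, as in Section \ref{sec: Cayley}, choosing each full cycle to contain the $4$-edge needed for the splice.

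\emph{Case $q=2$.} In a torus of shape $(p,2)$ with $p$ even, take a full cycle, passing through $e$ if the torus contains $e$. In a torus of shape $(3,2)$, choose an unmatched column $K$, with $K=z$ if the torus contains $z$. Take the cycle formed by the four $1$-edges meeting $K$ and the other two columns. Now every matched column is an edge of a chosen cycle, and Lemma \ref{lem: splice} applies.

\emph{Case $q=3$.} Number the columns of a torus cyclically by $i$ modulo $p$. Choose rows $R_i$ with $R_i\ne R_{i+1}$ for all $i$. Pass from column $i$ to column $i+1$ in row $R_i$. Within column $i$, go from $R_{i-1}$ to $R_i$ by way of the third row. This is a Hamilton cycle of the torus. For $p=2$, we use the two rows which are not omitted. For $p\ge3$, we can use all three rows and still prescribe one $R_i$. So we may assume that $e$ is used. Each column has two of its three edges on its cycle. Hence every matched pair of columns contains a bridge, and Lemma \ref{lem: splice} applies.
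\end{proof}

\begin{prop}\label{prop: rank five}
Let $W$ be a Weyl group of rank five. Let $e$ be a good $1$-edge, and let $R$ be a good row with a different head. Then $\cH(c)$ has a Hamilton cycle which contains $e$, a $1$-edge in $R$, and a third good $1$-edge.
\end{prop}

\begin{proof}
Let $u\le c$ have rank two. The rows with head $u$ correspond to the vertices $(t_3,t_4,t_5)$ of $\cH(u^{-1}c)$, and the tori containing them correspond to the orbits of $\sigma_4$. Some such row is good: if $(t_3,t_4,t_5)$ is bad then $(t_4,t_3,t_5)$ is not. For each $u$, choose a good row $z_u$ with head $u$. We include $R$ and the row of $e$ among these choices.

Apply Lemma \ref{lem: refined} to $\cH(u^{-1}c)$ and $z_u$. We get a matching of the rows with head $u$ by $\sigma_3$ which connects their tori and leaves $z_u$ unmatched. If $u$ has order $2$ then, since $z_u$ is good, the exception in that lemma does not occur. So each torus of shape $(2,3)$ has an unmatched row which is not one of the $z_u$. We declare this row to be omitted.

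Call two pieces neighbors if they contain a matched pair of rows. The union of the pieces in a connected component of this relation is invariant under $\sigma_1,\dots,\sigma_4$. So there is only one component.

Apply Lemma \ref{lem: piece} to $e$ and its piece. Then add the other pieces one at a time, each as a neighbor of an earlier one. At each step, the matched row in the earlier piece is not omitted and has not been used. So it has a $1$-edge $f$ on the current cycle. The corresponding edge $f\sigma_3^{\pm1}$ lies in a matched row of the new piece. We apply Lemma \ref{lem: piece} to this edge and splice.

These splices delete edges only in matched rows. So the final cycle contains $e$ and a $1$-edge in every $z_u$. There are more than two elements $u$, so the proposition follows.
\end{proof}

\subsection{Higher rank}

Now let $n\ge6$. Here a \emph{block} is the set of factorizations with a given last factor, and a \emph{subblock} is the set with given last two factors. A block is the Hurwitz graph of a Weyl group of rank $n-1$. The generator $\sigma_{n-1}$ permutes the subblocks. For $n\ge7$, it takes good rows to good rows. For $n=6$ it changes $t_5$, and we need the following.

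\begin{lem}\label{lem: six}
Let $n=6$, let $Y$ be a subblock, and let $\tau$ be $\sigma_5$ or $\sigma_5^{-1}$. Then $Y$ contains two good rows, with different heads, whose images under $\tau$ are good.
\end{lem}

\begin{proof}
Let $y=t_1t_2t_3t_4$, which is constant on $Y$. Suppose that $y$ is not of type $A_1^4$. Then there are noncommuting reflections $r,r'$ with $u=rr'\le y$. Take one factorization of $y$ beginning with $(r,r')$ and one ending with $(r,r')$. Both give good rows, whatever the fifth factor is. Their heads $u$ and $yu^{-1}$ are different, since $y\ne u^2$.

Otherwise, $y$ is a product of four commuting reflections, which can be put in any order. Let $t_5,t_5'$ be the fifth factors on $Y$ and $Y\tau$. For each of the four reflections $r$, let $D(r)$ be the set of those elements of $\{t_5,t_5'\}$ which do not commute with $r$. If $D(t_4)\subseteq D(t_3)$, then both the row and its image are good. Two of the sets $D(r)$ are incomparable only when they are $\{t_5\}$ and $\{t_5'\}$. This happens for at most four of the six pairs of reflections. Two other pairs give the required rows.
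\end{proof}

\begin{prop}\label{prop: higher}
Let $W$ be a Weyl group of rank $n\ge6$. Let $e$ be a good $1$-edge and $B$ a block. Then $\cH(c)$ has a Hamilton cycle which contains $e$, a second good $1$-edge lying in $B$, and a third good $1$-edge.
\end{prop}

\begin{proof}
We use induction on $n$. By Lemma \ref{lem: path}, list the reflections as $r_1,\dots,r_N$ so that $e$ lies in the block of $r_1$. Let $B_k$ be the block of $r_k$. For $k<N$, let $Y_k\subset B_k$ be the subblock of factorizations ending with $(r_{k+1},r_k)$. It is nonempty since $r_{k+1}r_k\le c$, and $Y_k\sigma_{n-1}\subset B_{k+1}$.

Put $e_1=e$. Suppose we have a good $1$-edge $e_k$ in $B_k$, with $k<N$. We claim that $B_k$ has a Hamilton cycle $C_k$ containing three distinct good $1$-edges $e_k,f_k,d_k$, where $f_k$ lies in $Y_k$ and
\[
e_{k+1}:=f_k\sigma_{n-1}
\]
is good. For $n\ge7$, this is the induction hypothesis. For $n=6$, one of the two rows given by Lemma \ref{lem: six} has a different head from $e_k$, and we apply Proposition \ref{prop: rank five}. In the same way, $B_N$ has a Hamilton cycle $C_N$ containing $e_N$ and another good $1$-edge $d_N$.

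Splice $C_1,\dots,C_N$ along the bridges $f_k,e_{k+1}$. The resulting Hamilton cycle contains $e$ and every $d_k$. Since each block contains one $d_k$ and $N\ge2$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm A}}

In type $A_1$ the Hurwitz graph is a point. In type $I_2(m)$ it is an $m$-cycle for $m\ge3$ and a single edge for $m=2$. Rank three is settled by Proposition \ref{prop: rank three}, where the only irreducible or crystallographic exception is $A_1\times A_2$. Rank four is Proposition \ref{prop: rank four}.

In rank five there are good rows with every head, so Proposition \ref{prop: rank five} gives a Hamilton cycle. In higher rank, applying $\sigma_3$ to a bad $1$-edge gives a good one. So good $1$-edges exist and Proposition \ref{prop: higher} applies.\qed

\end{document}
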